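# Consistency of Bayesian Linear Model Selection Under Heteroscedasticity: A Sharp Threshold for Every Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian selection among an unlimited number of covariates is usually carried out with a Gaussian linear model of constant error variance. We determine when it remains consistent if the mean is linear but the variance is not constant. Let $\kappa$ bound the ratio of the largest to the average error variance, and let the likelihood be raised to a power $\alpha\le1$. To every prior on the coefficients we attach an entropy exponent $\eta\in[0,1]$. When the coefficients and the error scale are independent a priori, we prove that: (1) if $\alpha\kappa\eta<1$, the posterior is consistent under every distribution in a broad class with variance ratio $\kappa$; and (2) if $\alpha\kappa\eta>1$, it is inconsistent under one of them. For spike-and-slab priors, $\eta$ is explicit and the same threshold decides whether the posterior probability of the true model tends to one. We also treat conjugate priors and $g$-priors, and prove the inconsistency that Grünwald and van Ommen (2017) observed in simulations.

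## 1. Introduction

A regression problem for satellite images led Shang and Clayton (2011) to ask whether the posterior finds the true linear model when the number of candidate covariates grows. They gave sufficient conditions for posterior model consistency (PMC), meaning that the posterior probability of the true model tends to one. They paid particular attention to fully Bayesian priors, whose hyperparameters do not change with the sample size $n$. Later work covers many other priors and far larger dimensions; see Johnson and Rossell (2012), Narisetty and He (2014), Castillo *et al.* (2015) and Moreno *et al.* (2015).

These results take the error variance to be constant, which is seldom true of real data. Suppose instead that
$$y=x^T\beta^0+v\xi,\qquad \xi\sim N(0,1),\tag{1.1}$$
where the scale $v$ may depend on $x$, while the analyst still fits a constant variance. The mean is correctly specified. With a fixed number of covariates, the posterior still concentrates at $\beta^0$ (Berk, 1966).

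With many covariates the picture changes. Grünwald and van Ommen (2017) reported simulations of this kind in which the posterior moved to ever larger and worse models. They proposed raising the likelihood to a power $\alpha<1$. Their evidence for inconsistency was empirical, and we know of no later proof. An earlier example of Grünwald and Langford (2007) is rigorous, but concerns a specially constructed classification problem.

Positive results under misspecification were obtained by Kleijn and van der Vaart (2006), Zhang (2006), Grünwald and Mehta (2020) and de Heide *et al.* (2020), and for variable selection by Rossell (2022). Their conditions are sufficient ones. They do not say which priors fail, or how much heteroscedasticity a given prior can tolerate.

In this paper we answer both questions. The answer depends on the prior only through the convergence exponent $\eta$ of the series $\sum_j\Pi(B_j)^\eta$, where the $B_j$ are small cells of the coefficient space. The threshold is $\alpha\kappa\eta=1$. Summability conditions of this type go back to Barron and Cover (1991) and Walker (2004), as devices for proving consistency. Our main contribution is that the condition is also necessary, with an exact constant, for arbitrary priors on the coefficients.

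Section 2 states the main results, and Section 3 deals with conjugate priors and $g$-priors. Section 4 evaluates the threshold for several model priors. Section 5 concludes, and Section 6 contains the proofs.

## 2. Preliminaries and main results

We observe independent copies $(x_i,y_i)$, $i\le n$, of a pair satisfying (1.1). Here $x$ is an infinite sequence of covariates and $\beta^0\in\ell^2$. Write $\mathbf y=X\beta^0+\epsilon$, $Z=(\mathbf y,X)$ and $\hat\sigma(\beta)=\|\mathbf y-X\beta\|/\sqrt n$. The working likelihood is
$$\ell(\beta,\sigma)=(2\pi\sigma^2)^{-n/2}\exp\{-n\hat\sigma(\beta)^2/(2\sigma^2)\}.$$
For a prior $Q$ on $\ell^2\times(0,\infty)$ and $\alpha\in(0,1]$, the posterior is
$$Q_\alpha(A\mid Z)=\int_A\ell^\alpha\,dQ\Big/\int\ell^\alpha\,dQ.$$
Ordinary Bayesian inference has $\alpha=1$. We write $B(c,\rho)$ for a closed ball in $\ell^2$.

**Assumption 2.1.** The variable $\xi$ is independent of $(x,v)$. There are constants with $0<v_-\le v\le v_+$ and $v_+^2\le\kappa\sigma_0^2$, where $\sigma_0^2=Ev^2$.

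**Assumption 2.2.** There is $K<\infty$ such that $E\exp\{(x^Tu)^2/K^2\}\le2$ for all unit vectors $u$. Moreover, $\sup_{\|u\|=1}pr(|x^Tu|\le t)\to0$ as $t\to0$.

Let $\mathcal P_\kappa$ be the class of distributions (1.1) satisfying both assumptions, for some values of $v_\pm$ and $K$.

**Remark 2.1.** (a) For $u$ of infinite support, $x^Tu$ is a jointly measurable version of the $L^2$ limit. The covariates may be dependent and non-Gaussian, and $v$ may depend on all of them.

(b) One family supplies all our counterexamples. Let $z$ have independent $N(0,1)$ coordinates. Independently, let $w=1$ with probability $f$ and $w=w_0\in(0,1)$ otherwise. Put
$$x=wz,\qquad v=w,\tag{2.1}$$
and call the resulting distribution $P(f,w_0)$. It belongs to $\mathcal P_{1/f}$. ∎

Let $\Pi$ be a probability measure on $\ell^2$. Call $\eta\in(0,1]$ *admissible* if, for all $R,\rho>0$, the ball $B(0,R)$ has a countable Borel partition into sets $B_j$ of diameter at most $\rho$ with
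$$\sum_j\Pi(B_j)^\eta<\infty.$$
The value $1$ is always admissible. The *entropy exponent* $\eta(\Pi)$ is the infimum of the admissible values.

**Theorem 2.1.** Let $\alpha\in(0,1]$ and $\kappa\ge1$.

(a) Let $\Pi$ be the marginal distribution of $\beta$ under $Q$, and suppose $\alpha\kappa\,\eta(\Pi)<1$. Take any distribution in $\mathcal P_\kappa$ for which $(\beta^0,\sigma_0)$ is in the support of $Q$. Then for every $\delta>0$,
$$Q_\alpha(\|\beta-\beta^0\|+|\sigma-\sigma_0|>\delta\mid Z)\to0\quad\text{a.s.}$$

(b) Suppose $Q\ge\Pi\times\Lambda$, where $\Pi$ is a probability measure and $\Lambda$ is a finite measure of full support on $(0,\infty)$. Suppose $\alpha\kappa\,\eta(\Pi)>1$. Then for every $\beta^0\in\ell^2$ there are $w_0\in(0,1)$ and $\delta>0$ such that, under $P(1/\kappa,w_0)$,
$$\liminf_nQ_\alpha(\|\beta-\beta^0\|\le\delta\mid Z)=0\quad\text{a.s.}$$
If $\beta^0$ has finite support $\gamma^0$, the same holds for the event $\{\operatorname{supp}\beta\subset\gamma^0\}$.

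For a product prior both parts apply with the same $\Pi$. The next result follows at once.

**Corollary 2.2.** Let $Q=\Pi\times\Lambda$ with $\Lambda$ of full support, and let $\beta^0$ be in the support of $\Pi$.

(a) The ordinary posterior is consistent throughout $\bigcup_\kappa\mathcal P_\kappa$ if and only if $\eta(\Pi)=0$.

(b) Any power $\alpha<1/\kappa$ gives consistency throughout $\mathcal P_\kappa$, whatever $\Pi$ is. If $\eta(\Pi)=1$, no power $\alpha>1/\kappa$ does.

**Remark 2.2.** The form of the threshold has a simple explanation. Under (2.1) with small $w_0$, only about $n/\kappa$ observations are hard to fit. Fitting them to within variance $t$ requires a search through about $e^H$ separated coefficient vectors, where $H=(n/2\kappa)\log(1/t)$. Each of these has prior mass about $e^{-H/\eta}$. The smaller fitted variance is rewarded on all $n$ observations, by a factor $e^{\alpha\kappa H}$. The reward exceeds the cost when $\alpha\kappa\eta>1$. ∎

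We now turn to model selection. A model $\gamma$ is a finite set of covariates. Consider the prior
$$\gamma\sim\pi,\qquad \beta_j\mid\gamma\ \overset{iid}{\sim}\ h\ \ (j\in\gamma),\qquad \beta_j=0\ \ (j\notin\gamma),\qquad \sigma\sim\Lambda.\tag{2.2}$$
The density $h$ is bounded, continuous and positive. The scale $\sigma$ is independent of $(\gamma,\beta)$, and $\Lambda$ has full support. The model prior $\pi$ is arbitrary. Write $p_\alpha(\gamma\mid Z)$ for the posterior model probabilities, and define
$$\eta_\pi=\inf\Big\{\eta>0:\ \sum_\gamma\big(\pi(\gamma)/\sqrt{|\gamma|!}\,\big)^\eta<\infty\Big\}\in[0,1].$$

**Theorem 2.3.** Under (2.2), $\eta(\Pi)=\eta_\pi$. Let $\beta^0$ have finite support $\gamma^0$ with $\pi(\gamma^0)>0$.

(a) If $\alpha\kappa\eta_\pi<1$, then $p_\alpha(\gamma^0\mid Z)\to1$ in probability under every distribution in $\mathcal P_\kappa$.

(b) If $\alpha\kappa\eta_\pi>1$, then $\liminf_np_\alpha(\gamma^0\mid Z)=0$ a.s. under some distribution in $\mathcal P_\kappa$.

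The lower limits are there because an arbitrary prior may be dangerous only at widely separated sample sizes. The same argument applies to priors that change with $n$. In the familiar setting below, it gives failure along the whole sequence.

**Corollary 2.4.** Use only the first $p=\lfloor n^r\rfloor$ covariates, where $r>1$. In (2.2), draw $|\gamma|$ uniformly from $\{0,\dots,p\}$, and then draw $\gamma$ uniformly given its size. Let $\beta^0$ have finite support, and suppose
$$\kappa>1+\frac1{2(r-1)}.$$
Then there are a distribution in $\mathcal P_\kappa$ and $\delta>0$ such that $p_1(\gamma^0\mid Z)\to0$ and $Q_1(\|\beta-\beta^0\|\le\delta\mid Z)\to0$ in probability.

## 3. Generalizations to conjugate and $g$-prior settings

In the prior of Shang and Clayton (2011), the slab variance is proportional to $\sigma^2$. We examine this choice for the nested models $\{1,\dots,d\}$:
$$d\sim\pi,\qquad(\beta_1,\dots,\beta_d)\mid d,\sigma,c\sim N(0,c\sigma^2I_d),\qquad 1/\sigma^2\sim\mathrm{Gamma}(\nu/2,\ \text{rate }b/2).\tag{3.1}$$
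Throughout this section we assume $\pi(d)\ge e^{-Cd}$ for some $C$ and all $d\ge1$. First let $c$ have the hyper-$g$ density of Liang *et al.* (2008).

**Theorem 3.1.** In (3.1), let $c$ have density $g(c)\propto(1+c)^{-a/2}$ with $a>2$. The conclusion of Theorem 2.1(a) holds if $\alpha\kappa<1$, and that of Theorem 2.1(b) holds if $\alpha\kappa>1$. In particular, for every $\kappa>1$ the ordinary posterior is inconsistent somewhere in $\mathcal P_\kappa$.

Next let $c$ be fixed. We use (2.1) with $v=\tau w$, and we now allow $w_0=0$.

**Theorem 3.2.** In (3.1), fix $c>0$ and take $\alpha=1$. Let $f\in(0,1)$ and $\tau>0$, and let $\beta^0$ have finite support. There are $w_*>0$ and $A<\infty$ such that for every $w_0\in[0,w_*]$, almost surely:

(i) the posterior probability of $fn/2<d<An$ tends to one;

(ii) the posterior mean $\bar\beta$ satisfies $\liminf_n\|\bar\beta-\beta^0\|^2\ge f\tau^2/(16A)$.

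The same is true if every model also contains an intercept with prior $N(0,c\sigma^2)$.

**Remark 3.1.** The case $f=1/2$, $w_0=0$ is the main experiment of Grünwald and van Ommen (2017), with no upper limit on the dimension. Theorem 3.2 proves that the posterior never recovers. It also shows that exactly noise-free observations are not needed, and that $\kappa$ may be arbitrarily close to one. ∎

**Remark 3.2.** With the slab (2.2), nested models have $\eta_\pi=0$, so PMC holds for every $\kappa$. Scaling the slab by $\sigma$, or giving it a shared hyper-$g$ scale, removes all of this protection. Moran *et al.* (2019) give other reasons to prefer a slab that is independent of $\sigma$. ∎

## 4. Examples

Table 1 gives the exact tolerance of the ordinary posterior for three model priors in (2.2).

| Model prior | $\eta_\pi$ | PMC throughout $\mathcal P_\kappa$ | PMC fails somewhere in $\mathcal P_\kappa$ |
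|---|---|---|---|
| Nested models, any weights | $0$ | all $\kappa$ | never |
| Independent inclusion with odds $j^{-a}$, $a>1$ | $1/a$ | $\kappa<a$ | $\kappa>a$ |
| Complexity prior of index $A\ge0$ | $1/(1+A)$ | $\kappa<1+A$ | $\kappa>1+A$ |

*Table 1: The threshold of Theorem 2.3 when $\alpha=1$.*

The first row holds because $\sum_d(d!)^{-\eta/2}<\infty$. In the second, the series is at most a multiple of $\prod_j(1+j^{-a\eta})$, and its singleton terms diverge when $a\eta\le1$.

In the third row, draw a horizon $p$ with probability proportional to $p^{-b}$, where $b>1$. Then draw a size $d\le p$ with probability proportional to $p^{-Ad}$, and a uniform $d$-subset of $\{1,\dots,p\}$. Given $p$, this is a prior of the type used by Castillo *et al.* (2015). There are $(d/j)\binom jd$ models of size $d$ with largest element $j$, and each satisfies
$$c_0\,j^{-b-1-(1+A)d}\le\pi(\gamma)\le j^{-Ad}\Big/\binom jd$$
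for a constant $c_0>0$. The upper bound gives convergence for $\eta>1/(1+A)$. The lower bound gives divergence for $\eta<1/(1+A)$, on taking $d$ fixed and large. The case $A=0$ is the multiplicity prior of Scott and Berger (2010), which therefore fails for every $\kappa>1$.

**Example 4.1.** Failure of PMC does not require an extreme distribution. Take the second prior, $\alpha=1$, $\beta^0=0$ and $x=wz$. Let $(w,v)$ be independent of $z$, bounded and bounded away from zero. Put $\kappa_0=E(w^2v^2)/(Ew^2\,Ev^2)$.

Given the $w_i$ and $\epsilon_i$, the scores $X_j^T\epsilon$ of the columns $X_j$ are independent $N(0,\sum_iw_i^2\epsilon_i^2)$ variables. Also $\|X_j\|^2/n\to Ew^2$ uniformly over $j\le n^r$. Hence some $j\le n^r$ has
$$(X_j^T\epsilon)^2/\|X_j\|^2=(2+o_p(1))\,\kappa_0\sigma_0^2\,r\log n.$$
Under the empty model, $\sigma$ concentrates at $\sigma_0$. Integrating $\beta_j$ over an interval of length $n^{-1/2}$ around its least squares value shows that the posterior odds of $\{j\}$ against the truth are at least $n^{r(\kappa_0-a)-1/2-o_p(1)}$. So PMC fails whenever $\kappa_0>a$, and polynomially many covariates suffice. ∎

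## 5. Conclusion

Whether Bayesian linear model selection survives unequal variances is decided by three numbers: the power of the likelihood, the variance ratio of the data, and the entropy exponent of the prior. Consistency holds when their product is below one and can fail when it is above one. Tempering the likelihood and thinning the tails of the prior are thus interchangeable remedies, at a known exchange rate.

Three questions remain open. We have not treated the boundary $\alpha\kappa\eta=1$. Our errors are conditionally Gaussian with bounded variance, and other error laws may have other thresholds. Finally, for general dependence between $\beta$ and $\sigma$ in the prior, the two parts of Theorem 2.1 need not meet.

## 6. Appendix: proofs

We use three elementary facts. First, $\ell(\beta,\sigma)$ increases in $\sigma$ on $(0,\hat\sigma(\beta)]$, and
$$\sup_\sigma\ell(\beta,\sigma)=\{2\pi e\,\hat\sigma(\beta)^2\}^{-n/2}.\tag{6.1}$$
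Second, the conditional mean of each likelihood factor is the $N(0,\sigma^2+v_i^2)$ density at $x_i^T(\beta-\beta^0)$. With $\mathbf v=(v_i)$, this gives
$$E\{\ell(\beta,\sigma)\mid X,\mathbf v\}\le\prod_i\min\{v_-^{-1},\,|x_i^T(\beta-\beta^0)|^{-1}\}.\tag{6.2}$$
Third, Assumption 2.2 and Markov's inequality give
$$pr(\|Xu\|^2>an)\le\big[2\exp\{-a/(K^2\|u\|^2)\}\big]^n.\tag{6.3}$$

Put $L(\beta,\sigma)=\ell(\beta,\sigma)/\ell(\beta^0,\sigma_0)$. Let $\mathcal E$ be the event that both $\sum_iv_i^2/\sigma_0^2$ and $\|\epsilon\|^2/\sigma_0^2$ are within $n^{3/4}$ of $n$. Almost surely it holds for all large $n$. Call $(\beta,\sigma)$ *$\delta$-far* if $\max\{\|\beta-\beta^0\|,|\sigma-\sigma_0|\}>\delta$.

The first lemma is a form of the central condition of Grünwald and Mehta (2020). It allows an unknown variance and has the exact range of exponents.

**Lemma 6.1.** Let $0<s<1/\kappa$ and $\delta>0$, and let $J\subset(0,\infty)$ be compact. There is $c>0$ such that, for large $n$,
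$$E\{L(\beta,\sigma)^s1_{\mathcal E}\}\le e^{-2cn}$$
for all $\delta$-far $(\beta,\sigma)$ with $\sigma\in J$.

**Proof of Lemma 6.1.** Put $u=\sigma_0^2/\sigma^2$, $\lambda_i=sv_i^2/\sigma_0^2$ and $D_i=x_i^T(\beta-\beta^0)$. The $\lambda_i$ lie in a fixed compact subset of $(0,1)$. A Gaussian integral gives
$$E(L^s\mid X,\mathbf v)=\prod_i\frac{u^{s/2}}{(1-\lambda_i+\lambda_iu)^{1/2}}\exp\Big\{-\frac{s(1-\lambda_i)D_i^2}{2\sigma^2(1-\lambda_i+\lambda_iu)}\Big\}.$$
By concavity, $G(\lambda,u)=\log(1-\lambda+\lambda u)-\lambda\log u$ is nonnegative, and it is positive when $u\ne1$. So, for a constant $a>0$, the product is at most
$$u^{\sum_i(s-\lambda_i)/2}\exp\Big\{-\tfrac12\sum_iG(\lambda_i,u)-a\sum_iD_i^2\Big\}.$$
The first factor is $e^{O(n^{3/4})}$ under the condition on $\mathbf v$ in $\mathcal E$. If $|\sigma-\sigma_0|>\delta$, then $G(\lambda_i,u)$ is bounded away from zero. If $\|\beta-\beta^0\|>\delta$, then $Ee^{-aD_i^2}$ is bounded away from one by Assumption 2.2. Either case gives the claim. ∎

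**Proof of Theorem 2.1(a).** Choose an admissible $\eta$ with $s=\alpha\eta<1/\kappa$, and fix $\delta<\sigma_0/4$. Let $N$ be the integral of $L^\alpha\,dQ$ over the $2\delta$-far parameters. We first show that
$$E(N^\eta1_{\mathcal E})\le Ce^{-c'n}\quad\text{for some }C,c'>0.\tag{6.4}$$
Since $\eta\le1$, we may split $N$ into pieces and add the $\eta$th moments of the pieces.

On $\mathcal E$ we have $\ell(\beta^0,\sigma_0)=(2\pi e\sigma_0^2)^{-n/2}e^{O(n^{3/4})}$. By (6.2), there is $C_1\ge1$ with $E(L1_{\mathcal E}\mid X,\mathbf v)\le C_1^n$ for all parameters. By (6.2) and Assumption 2.2, there is also $R$ such that $E(L1_{\mathcal E})\le e^{-n}$ whenever $\|\beta\|>R$. By Jensen's inequality, that region contributes at most $e^{-sn}$ to (6.4).

Partition $B(0,R)$ into cells of diameter at most $\rho\le\delta$ with $\sum_B\Pi(B)^\eta<\infty$. Fix a cell $B$ of positive mass and a point $\mu\in B$. Define the events
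$$F=\{\hat\sigma(\mu)<t\},\qquad H_\beta=\{\|X(\beta-\mu)\|>\theta t\sqrt n\}.$$
The constants will be chosen in the order $t,\theta,\rho$, independently of the cell. Split the contribution of $B$ to $N$ as $N_1+N_2+N_3$, by inserting the indicators of $F$, $F^c\cap H_\beta^c$ and $F^c\cap H_\beta$.

*The term $N_1$.* Comparing the density of $\epsilon$ with the volume of a ball gives $pr(F)\le(\sqrt e\,t/v_-)^n$. Let $\bar L$ be the $Q$-average of $L$ over $B\times(0,\infty)$. Jensen's inequality gives $N_1\le\Pi(B)\bar L^\alpha1_F$. By Hölder's inequality,
$$E(N_1^\eta1_{\mathcal E})\le\Pi(B)^\eta\,C_1^{sn}(\sqrt e\,t/v_-)^{(1-s)n}.$$
Fix $t<\sigma_0/2$ so small that this is at most $\Pi(B)^\eta e^{-n}$.

*The term $N_2$.* On $F^c\cap H_\beta^c$ we have $\hat\sigma(\beta)\ge(1-\theta)\hat\sigma(\mu)$. Therefore
$$L(\beta,\sigma)\le(1-\theta)^{-n}L(\mu,\sigma'),\qquad\sigma'=\sigma/(1-\theta).$$
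Put $T=e^3\sigma_0$. If $\sigma'>T$, then $L(\mu,\sigma')\le e^{-2n}$ on $\mathcal E$ for large $n$.

Otherwise let $\sigma''$ be the smallest point of the grid $\{t(1+1/n)^j:j\ge0\}$ that is at least $\sigma'$. Then $L(\mu,\sigma')\le eL(\mu,\sigma'')$. When $\sigma'<t$, this follows from monotonicity, since $\hat\sigma(\mu)\ge t$. For small $\theta$ and large $n$, the point $(\mu,\sigma'')$ is $\delta$-far, because $(\beta,\sigma)$ is $2\delta$-far and $t<\sigma_0/2$.

Only $O(n)$ grid points occur. Apply Lemma 6.1 with $J=[t,2T]$, taking its constant $c\le s$. For small $\theta$ and large $n$,
$$E(N_2^\eta1_{\mathcal E})\le\Pi(B)^\eta(1-\theta)^{-sn}\{e^{-2sn}+O(n)e^{-2cn}\}\le\Pi(B)^\eta e^{-cn}.$$

*The term $N_3$.* The event $H_\beta$ depends only on $X$. By (6.3),
$$E(N_31_{\mathcal E})\le\Pi(B)\big[2C_1\exp\{-\theta^2t^2/(K^2\rho^2)\}\big]^n\le\Pi(B)e^{-n}$$
for small $\rho$. Jensen's inequality gives $E(N_3^\eta1_{\mathcal E})\le\Pi(B)^\eta e^{-\eta n}$.

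Summing over the cells proves (6.4). By the Borel–Cantelli lemma, $N$ is almost surely exponentially small.

The denominator is treated as in Schwartz (1965). The function $n^{-1}E\log L(\beta,\sigma)$ is continuous and vanishes at $(\beta^0,\sigma_0)$, which is in the support of $Q$. The strong law and Fatou's lemma then give $e^{\zeta n}\int L^\alpha\,dQ\to\infty$ a.s. for every $\zeta>0$. This proves (a). ∎

The converse rests on the following observation. As long as a measure is spread over many small balls, it predicts a new observation as if it had an additional variance component. The approximate normality of random projections behind this is in the spirit of Diaconis and Freedman (1984). Adding the observations one at a time follows the treatment of the perceptron in Talagrand (2011).

**Lemma 6.2.** Fix $\rho,R>0$. For $t\in(0,1)$ and a probability measure $\mu$ on $B(0,R)$, put
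$$F=\int\exp\{-(\xi-z^Tb)^2/(2t)\}\,\mu(db).$$
Then $E(\log F)^2\le V^2$, where $V=(1+R^2)/t$. Moreover, there are constants $C=C(\rho,R)>0$ and $q=q(\rho,R,t)>0$ such that
$$\sup_c\mu(B(c,\rho))\le q\quad\Longrightarrow\quad E\log F\ge\tfrac12\log t-C.$$

**Proof of Lemma 6.2.** Jensen's inequality gives
$$0\ge\log F\ge-\int(\xi-z^Tb)^2\mu(db)/(2t),\tag{6.5}$$
and the first claim follows.

Fix $\lambda>0$. Let $U$ be the span of the eigenvectors of $\int bb^T\mu(db)$ whose eigenvalues exceed $\lambda$. Then $\dim U\le R^2/\lambda$. Write $b=b'+b''$ with $b'\in U$ and $b''\perp U$, and put $A=\{\|b''\|\ge\rho/2\}$. The complement of $A$ in $B(0,R)$ is covered by at most $(1+4R/\rho)^{R^2/\lambda}$ balls of radius $\rho$. Hence $\mu(A)\ge1/2$ if $q$ is small enough in terms of $\lambda,\rho,R$.

Let $\bar F$ be the conditional mean of $F$ given $\xi$ and the component of $z$ in $U$. Then
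$$\bar F=\int\Big(\frac t{t+\|b''\|^2}\Big)^{1/2}\exp\Big\{-\frac{(\xi-z^Tb')^2}{2(t+\|b''\|^2)}\Big\}\mu(db).$$
Restricting to $A$ and applying Jensen's inequality gives
$$E\log\bar F\ge\tfrac12\log t-C_2,\qquad C_2=\log2+\tfrac12\log(1+R^2)+2(1+R^2)/\rho^2.$$

The gradient of $F$ in the directions orthogonal to $U$ has the form $\int\psi(b)b''\mu(db)$, with $|\psi|\le t^{-1/2}$. By the Cauchy–Schwarz inequality and the definition of $U$, its squared norm is at most $\lambda/t$. The Gaussian Poincaré inequality gives $E(F-\bar F)^2\le\lambda/t$. Since $\bar F\le1$, for any $a\in(0,1)$,
$$pr(F<\bar F/2)\le\frac{C_2+\frac12\log(1/t)}{\log(1/a)}+\frac{4\lambda}{ta^2}.$$
Choose $a$, and then $\lambda$, so that this is at most $V^{-2}$. Then
$$E\log F\ge E\log\bar F-\log2-V\,pr(F<\bar F/2)^{1/2}\ge\tfrac12\log t-C_2-\log2-1.\qquad∎$$

**Lemma 6.3.** Let $\eta\in(0,1)$ and $0<f<\alpha\eta$. Fix $\rho,R>0$, $\beta^0\in\ell^2$ and a finite measure $\Lambda$ of full support. For every sufficiently large $D$ there are $w_0\in(0,1)$ and $\delta>0$ with the following property.

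Suppose that, for $n$ in an infinite set, the prior used at sample size $n$ dominates $\Pi_n\times\Lambda$, where $\Pi_n$ is a measure on $B(\beta^0,R)$ with
$$\Pi_n(\ell^2)\ge e^{-(1-\eta)D(n+1)},\qquad\sup_c\Pi_n(B(c,\rho))\le e^{-Dn}.\tag{6.6}$$
Then along that set, under $P(f,w_0)$, the posterior probability of $\{\|\beta-\beta^0\|\le\delta\}$ tends to zero in probability. So does that of $\{\operatorname{supp}\beta\subset\gamma^0\}$ if $\gamma^0$ is finite.

**Proof of Lemma 6.3.** Take $C$ from Lemma 6.2. Define $t\in(0,1)$ and $H$ by
$$H=\tfrac f2\log(1/t)+C+1=\eta D-2,$$
and put $w_0^2=t/(1+R^2)$. Let $\mu_0$ be the normalized version of $\Pi_n$. Define recursively
$$g_i(\beta)=e^{-(y_i-x_i^T\beta)^2/(2t)},\qquad F_i=\int g_i\,d\mu_{i-1},\qquad d\mu_i=g_i\,d\mu_{i-1}/F_i.$$
Let $\tau$ be the first $i$ at which $\sum_{j\le i}\log F_j<-(H+1)n$.

Since $g_j\le1$, (6.6) shows that for $i<\tau$ every ball of radius $\rho$ has $\mu_i$-mass at most
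$$\exp\{-(H+2)n+O(1)+(H+1)n\}.$$
For large $n$ this is below the constant $q$ of Lemma 6.2.

Consider a step $i\le\tau$, conditionally on the past. If $w_i=1$, Lemma 6.2 applies after translation by $\beta^0$. If $w_i=w_0$, the argument for (6.5) gives a conditional mean of $\log F_i$ of at least $-w_0^2(1+R^2)/(2t)=-1/2$. Thus $\log F_i$ has conditional mean at least $-H$ and conditional second moment at most $V^2$.

On $\{\tau\le n\}$, the stopped martingale formed from the centered $\log F_i$ ends below $-n$. Chebyshev's inequality gives $pr(\tau\le n)\le V^2/n$. So, with probability tending to one,
$$\int\prod_{i\le n}g_i\,d\mu_0=\prod_{i\le n}F_i\ge e^{-(H+1)n}.$$

For $\sigma^2\in[t,2t]$ we have $\ell^\alpha\ge(4\pi t)^{-\alpha n/2}\prod_ig_i$. Let $M$ be the normalizing constant of the posterior. Using (6.6) and $(1-\eta)D+H+1\le D$, we obtain
$$\frac{\log M}n\ge\frac\alpha2\log\frac1t-D-2-o(1)=\Big(\frac{\alpha\eta}f-1\Big)D-\frac{\alpha(C+3)}f-2-o(1).$$
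For large $D$, it follows that $M\ge f^{-n/2}e^n$ with probability tending to one.

It remains to bound the numerators. With probability tending to one, $\hat\sigma(\beta^0)^2\ge f/2$. If also $\|X(\beta-\beta^0)\|^2\le fn/8$, then $\hat\sigma(\beta)^2\ge f/8$, and (6.1) gives $\ell^\alpha\le f^{-n/2}$. For $\|\beta-\beta^0\|\le\delta$, (6.2) and (6.3) give
$$E\big[\ell^\alpha1\{\|X(\beta-\beta^0)\|^2>fn/8\}\big]\le\big[2w_0^{-1}\exp\{-f/(8K^2\delta^2)\}\big]^n,$$
which tends to zero for small $\delta$. Hence the integral of $\ell^\alpha$ over the $\delta$-ball is at most $f^{-n/2}+o_p(1)$.

Finally, if $\gamma^0$ is finite, the minimum of $\hat\sigma(\beta)^2$ over $\operatorname{supp}\beta\subset\gamma^0$ tends in probability to $\sigma_0^2\ge f$. So (6.1) gives the same bound for that event. ∎

**Proof of Theorem 2.1(b).** Put $f=1/\kappa$ and choose $f/\alpha<\eta<\eta_1<\eta(\Pi)$. Since $\eta_1$ is not admissible, there are $R_0$ and $\rho$ such that every partition of $B(0,R_0)$ into sets of diameter at most $2\rho$ has $\sum_j\Pi(B_j)^{\eta_1}=\infty$.

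We construct such a partition greedily. Let $\Pi^{(j)}$ be the restriction of $\Pi$ to the part of $B(0,R_0)$ that remains before step $j$. Let $t_j$ be its total mass, and put $s_j=\sup_c\Pi^{(j)}(B(c,\rho))$. At step $j$, remove a ball of radius $\rho$ whose remaining mass $m_j$ is at least $s_j/2$.

Since $\sum_jm_j\le1$, we have $s_j\to0$. By separability, the part that is never removed is a null set. Consequently $t_j=\sum_{i\ge j}m_i$ and $\sum_jm_j^{\eta_1}=\infty$. In particular, every $s_j$ is positive.

We claim that $t_j\ge s_j^{1-\eta}$ for infinitely many $j$. If not, then $m_j\ge t_j^{1/(1-\eta)}/2$ for all $j\ge j_0$. With $\omega=(1-\eta_1)/(1-\eta)<1$, this gives
$$\sum_{j\ge j_0}m_j^{\eta_1}\le2\sum_jm_jt_j^{-\omega}\le2\int_0^1u^{-\omega}\,du<\infty,$$
a contradiction.

For each such $j$, put $n=\lfloor D^{-1}\log(1/s_j)\rfloor$ and $\Pi_n=\Pi^{(j)}$. These measures satisfy (6.6), with $R=R_0+\|\beta^0\|$. Lemma 6.3 gives convergence to zero in probability along a subsequence, and hence almost surely along a further subsequence. ∎

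**Proof of Theorem 2.3.** Write $d=|\gamma|$ and $a_\gamma=\pi(\gamma)/\sqrt{d!}$. We use two facts. A Euclidean ball of fixed radius in $\mathbb R^d$ has volume $e^{O(d)}/\sqrt{d!}$. Also
$$\sum_\gamma C^da_\gamma^\eta<\infty\quad\text{for every }C,\text{ if }\eta>\eta_\pi\text{ or }\eta=1,\tag{6.7}$$
because any positive power of $d!$ dominates $C^d$.

*Step 1: $\eta(\Pi)\le\eta_\pi$.* The vectors in $B(0,R)$ with support $\gamma$ can be divided into $e^{O(d)}$ cells of diameter at most $\rho$. Each cell has mass at most $e^{O(d)}a_\gamma$. Now apply (6.7).

*Step 2: $\eta_\pi\le\eta(\Pi)$.* Let $\eta$ be admissible and $\rho\in(0,1)$. Put $\mathcal G=\{\gamma:a_\gamma\ge e^{-S}\}$ and let $S\to\infty$. Then $|\mathcal G|\le e^S$, and the members of $\mathcal G$ have size $o(S)$, uniformly.

Let $\mathcal U$ be the set of vectors of norm at most one that are supported within some member of $\mathcal G$. Each $u\in\mathcal U$ satisfies $\Pi(B(u,\rho))\ge e^{-S-o(S)}$. Take a partition of $B(0,2)$ with diameters at most $\rho$ and $\sum_j\Pi(B_j)^\eta<\infty$. If two points of $\mathcal U$ are more than $3\rho$ apart, their $\rho$-balls meet disjoint families of cells. Each such family contributes at least $e^{-\eta S-o(S)}$ to the sum. Hence $\mathcal U$ has a $3\rho$-net in $\mathcal U$ of size at most $e^{\eta S+o(S)}$.

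Draw a uniform member of $\mathcal G$ and list its elements in increasing order. For $\gamma=\{j_1<\dots<j_d\}\in\mathcal G$, let $q_l$ be the conditional probability that the $l$th element is $j_l$, given the preceding ones. Then $\prod_lq_l\ge e^{-S}$. So the vector $u$ with entries
$$u_{j_l}=\{\log(1/q_l)/S\}^{1/2}$$
belongs to $\mathcal U$. Choose a net point $\hat u$ within $3\rho$ of $u$, and put $T=\{j:\hat u_j^2\ge1/(4S)\}$. Then $|T|\le4S$.

If $j_l\notin T$ and $\log(1/q_l)\ge1$, then $u_{j_l}^2\le4(u_{j_l}-\hat u_{j_l})^2$. Therefore
$$\prod_{l:\,j_l\notin T}q_l\ge\exp(-d-36\rho^2S).$$
Now fix $\hat u$, the size $d$, the set $\gamma\cap T$, and the positions of its elements in the list. The products on the left then sum to at most one over $\gamma$. Indeed, they are the probabilities of distinct outcomes when the prescribed positions are filled deterministically and the others are sampled in order.

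For each $\hat u$ there are only $e^{o(S)}$ choices of the other fixed items. Thus $|\mathcal G|\le\exp\{(\eta+36\rho^2+o(1))S\}$. Since $\rho$ is arbitrary, $\sum_\gamma a_\gamma^{\eta'}<\infty$ for every $\eta'>\eta$. This proves $\eta(\Pi)=\eta_\pi$, and part (b) follows from Theorem 2.1(b).

*Step 3: part (a).* Choose $\eta\le1$ as in (6.7), with $\alpha\kappa\eta<1$. Choose $\lambda\in(0,1)$ and $0<\delta<\sigma_0$ so that $\delta<\min_{j\in\gamma^0}|\beta_j^0|$ and
$$\alpha\eta\,v_+^2<(1-\lambda)(\sigma_0-\delta)^2.\tag{6.8}$$
By Theorem 2.1(a), we may restrict attention to $\|\beta-\beta^0\|\le\delta$ and $|\sigma-\sigma_0|\le\delta$. Only models containing $\gamma^0$ meet this region. Let $m_\gamma$ be the integral of $\ell^\alpha\,dQ$ over the part of the region with model $\gamma$. Put $k=|\gamma^0|$ and
$$W=\int_{|\sigma-\sigma_0|\le\delta}\ell(\beta^0,\sigma)^\alpha\,\Lambda(d\sigma).$$
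With $\Delta=\beta-\beta^0$,
$$\ell(\beta,\sigma)/\ell(\beta^0,\sigma)=\exp\{(2\epsilon^TX\Delta-\|X\Delta\|^2)/(2\sigma^2)\}.$$
In the true model, apply Jensen's inequality over the symmetric ball $\|\Delta\|\le n^{-1/2}$. The linear term averages to zero, and the quadratic term is $O_p(1)$. Hence $W/m_{\gamma^0}=O_p(n^{k/2})$.

For $\gamma\supset\gamma^0$, let $P_\gamma$ be the projection onto the columns in $\gamma$. Then
$$2\epsilon^TX\Delta-\|X\Delta\|^2\le\|P_\gamma\epsilon\|^2/(1-\lambda)-\lambda\|X\Delta\|^2.$$
So, for a constant $a>0$,
$$\frac{m_\gamma}W\le\pi(\gamma)\|h\|_\infty^d\exp\Big\{\frac{\alpha\|P_\gamma\epsilon\|^2}{2(1-\lambda)(\sigma_0-\delta)^2}\Big\}J_\gamma,\qquad J_\gamma=\int_{\Delta\in\mathbb R^\gamma,\,\|\Delta\|\le\delta}e^{-a\|X\Delta\|^2}d\Delta.$$
Given $(X,\mathbf v)$, the vector $P_\gamma\epsilon$ is Gaussian with covariance at most $v_+^2P_\gamma$. By (6.8), the $\eta$th power of the exponential factor has conditional mean at most $C^d$.

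Assumption 2.2 gives $Ee^{-a(x^T\Delta)^2}\le e^{-c\|\Delta\|^2}$ for $\|\Delta\|\le\delta$ and some $c>0$. Thus
$$EJ_\gamma\le C^d\min\{n^{-d/2},(d!)^{-1/2}\}.$$
Treating $d\le n$ and $d>n$ separately, and enlarging $C$, we get $n^{k/2}EJ_\gamma\le C^d/\sqrt{d!}$. Also $n^{k/2}EJ_\gamma\to0$ for each fixed $\gamma$ with $d>k$.

Therefore $E(n^{k/2}m_\gamma/W)^\eta$ is at most $C^da_\gamma^\eta$, and it tends to zero for each $\gamma\supsetneq\gamma^0$. By (6.7) and dominated convergence,
$$E\Big(\sum_{\gamma\supsetneq\gamma^0}n^{k/2}m_\gamma/W\Big)^\eta\to0.$$
Hence $\sum_{\gamma\supsetneq\gamma^0}m_\gamma/m_{\gamma^0}\to0$ in probability, which proves (a). ∎

**Proof of Corollary 2.4.** Choose $\eta$ with $1/\kappa<\eta<(r-1)/(r-1/2)$. Then choose $\rho\in(0,1/2)$ so small that
$$\zeta=\tfrac12+(r-1)(1-4\rho^2)$$
satisfies $(1-\eta)\zeta>1/2$. Take $D$ from Lemma 6.3, with $f=1/\kappa$ and $R=2+\|\beta^0\|$. Choose $\theta$ with $D/\zeta<\theta<2(1-\eta)D$.

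Let $\Pi_n$ be the prior of $\beta$ restricted to models of size $d=\lfloor\theta n/\log n\rfloor$ with all nonzero coefficients in $[d^{-1/2},2d^{-1/2}]$. Its total mass is $\exp\{-\theta n/2+o(n)\}$.

A ball $B(c,\rho)$ of positive $\Pi_n$-mass has $\|c\|\le3$. So $c$ has at most $36d$ entries of magnitude at least $d^{-1/2}/2$. A vector in the ball that is charged by $\Pi_n$ has at most $4\rho^2d$ nonzero entries outside these positions. The proportion of supports that can occur is therefore at most
$$2^{36d}\sum_{i\le4\rho^2d}\binom pi\Big/\binom pd=\exp\{-\theta(r-1)(1-4\rho^2)n+o(n)\}.$$
All supports have the same mass, so the ball has mass at most $e^{-\theta\zeta n+o(n)}$. Thus (6.6) holds for all large $n$, and Lemma 6.3 applies. ∎

**Proof of Theorem 3.1.** Every prior has $\eta\le1$, which gives the first claim.

Given $\sigma$, the slab variance $u=c\sigma^2$ has density
$$\sigma^{-2}g(u/\sigma^2)\ge\sigma^{-2}\min(1,\sigma^a)\,g(u).$$
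Hence $Q\ge\Pi\times\Lambda$, where $\Lambda$ is finite with full support and $\Pi$ is the mixture of $N(0,uI_d)$ over $d\sim\pi$ and $u\sim g$. It suffices to show that $\eta(\Pi)=1$.

Restrict this mixture to dimension $d$, to $u\in[1/(2d),1/d]$ and to $\|\beta\|\le2$. The restriction has mass at least $e^{-C'd}$, and its density is at most $(d/\pi)^{d/2}$. So it gives mass at most $(3\rho)^d$ to any set of diameter at most $\rho$. Every partition of $B(0,2)$ into such sets therefore has
$$\sum_j\Pi(B_j)^\eta\ge e^{-C'd}(3\rho)^{-(1-\eta)d}\quad\text{for every }d.$$
If $\eta<1$ and $\rho$ is small, the right side is unbounded in $d$. ∎

**Proof of Theorem 3.2.** Let $X_d$ consist of the first $d$ columns. Up to a common factor, the marginal likelihood of model $d$ is
$$M_d=\det(I+cX_dX_d^T)^{-1/2}(b+S_d)^{-(n+\nu)/2},\qquad S_d=\min_{\beta\in\mathbb R^d}\{\|\mathbf y-X_d\beta\|^2+\|\beta\|^2/c\}.$$
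The minimizer $\hat\beta_d$ is the posterior mean in model $d$. The determinant is nondecreasing in $d$, and $S_d$ is nonincreasing.

Write $X_d=\operatorname{diag}(w_i)G_d$, where $G_d$ is standard Gaussian, and $\mathbf y=\operatorname{diag}(w_i)\tilde{\mathbf y}$. Let $m$ count the observations with $w_i=1$, so that $m/n\to f$. For $d\ge n$, the singular values of $G_d$ lie within $\sqrt n+t$ of $\sqrt d$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). All bounds below hold almost surely for large $n$, and the constants do not depend on $w_0$.

At $d=4n$, the eigenvalues of $G_dG_d^T$ lie in $[n/2,10n]$. The minimum-norm solution of $G_d\beta=\tilde{\mathbf y}$ shows that $S_{4n}=O(1)$. With $\Gamma=\prod_i(1+10cnw_i^2)$, we get
$$\pi(4n)M_{4n}\ge\Gamma^{-1/2}e^{-C_1n}.\tag{6.9}$$

For an integer $A\ge40$, the eigenvalues of $G_{An}G_{An}^T$ lie in $[An/2,(2A-1)n]$. Every $d\ge An$ then has determinant at least $\Gamma(A/40)^m$. Fix $A$ so large that these models have total posterior probability at most $e^{-n}$, by (6.9).

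Put $\delta=f\tau^2/8$. If $S_d\ge\delta n$, then $M_d\le(\delta n)^{-n/2}$. Also
$$\Gamma\le n^n(11c)^m(10cw_0^2+1/n)^{n-m}.$$
By (6.9), these models have total posterior probability at most $e^{C_2n}(10cw_0^2+1/n)^{(n-m)/2}$. This is at most $e^{-n}$ when $w_0\le w_*$, for a small enough $w_*>0$.

At $d=\lfloor fn/2\rfloor$, the residual sum of squares on the rows with $w_i=1$ is a $\tau^2\chi^2_{m-d}$ variable, so it exceeds $\delta n$. Hence $S_d\ge\delta n$ for all $d\le fn/2$. This proves (i).

For (ii), let $\tilde\beta$ be the posterior average of $\hat\beta_d$ conditional on $d<An$ and $S_d<\delta n$. Since $\|\hat\beta_d\|^2\le c\|\mathbf y\|^2$, we have $\|\bar\beta-\tilde\beta\|\to0$. By convexity, $\|\mathbf y-X\tilde\beta\|\le\sqrt{\delta n}$, while $\|\mathbf y-X\beta^0\|\ge2\sqrt{\delta n}$. Therefore
$$\delta n\le\|X_{An}(\tilde\beta-\beta^0)\|^2\le2An\|\tilde\beta-\beta^0\|^2,$$
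which gives (ii).

An intercept multiplies each determinant by a factor between $1$ and $1+cn$. It does not increase $S_{4n}$, removes one more degree of freedom from the $\chi^2$ variable, and adds at most $n$ to the squared operator norm. None of the bounds above is affected. ∎
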